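\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Evasive Walks and the Gambler's Ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A walk on a graph is \emph{evasive} if, with positive probability, it can be
scheduled against a random walk so that the two never collide. Abrams, Landau,
Landau, Pommersheim and Zaslow showed that the only finite connected graphs
without an evasive walk are paths, cycles and $K_{1,3}$. We give a short,
complete proof. Existence comes from a single rule for dodging among three
vertices. Nonexistence on cycles and on $K_{1,3}$ comes from the fact that a
fixed sequence cannot predict the end at which a symmetric random walk will
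leave a long interval.
\end{abstract}

\section{Introduction}

Coppersmith, Tetali and Winkler \cite{CTW} studied two tokens walking at
random on a graph, under the control of a demon who decides at each step
whose turn it is. They proved that a demon ignorant of the future can delay
a collision only for polynomial expected time. Winkler's \emph{clairvoyant
demon problem} asks what happens when both walks are revealed in advance.

Throughout, $G$ is a finite, simple, connected graph with at least two
vertices. A \emph{walk} is an infinite sequence $R(1),R(2),\ldots$ of
vertices, each adjacent to the next. A \emph{random walk} starts at a
uniformly chosen vertex and always steps to a uniformly chosen neighbor;
almost surely it visits every vertex infinitely often. The token that
travels along $R$ is denoted $T_R$.

\begin{dfn}
A pair of walks $(R,S)$ is \emph{successful} if $T_R$ and $T_S$ can be moved
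one at a time, each infinitely often, so that they never occupy the same
vertex. A fixed walk $S$ is \emph{evasive} if $(R,S)$ is successful with
positive probability when $R$ is a random walk.
\end{dfn}

Most work on the problem takes both walks to be random. Winkler \cite{W}
proved that such a pair almost surely fails on a cycle. On a complete graph
with loops, he and, independently, Balister, Bollob\'as and Stacey \cite{BBS}
showed that a demon who may also move tokens backward has a positive chance
exactly when there are at least four vertices. G\'acs \cite{G}, and later
Basu, Sidoravicius and Sly \cite{BSS}, proved that forward moves suffice on
large complete graphs.

Evasive walks were introduced by Abrams, H.~Landau, Z.~Landau, Pommersheim
and Zaslow. Our purpose is to give a simpler proof of their main result
\cite[Theorem 1.3]{ALLPZ}.

\begin{thm}\label{main}
The graph $G$ has an evasive walk if and only if it is not a path, a cycle,
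or the three-leaf star $K_{1,3}$.
\end{thm}

The only earlier proof we know is that of \cite{ALLPZ}, and we take two ideas
from it. One is to hold the random token at a vertex while the other token
runs ahead through a walk containing every finite pattern. The other is to
unwind a cycle onto the integers.

The main simplification is in the nonexistence half. For cycles,
\cite{ALLPZ} extracts a winding sequence from each walk, defines two kinds of
local pattern which block each other, examines their independence, and splits
into cases according to how often the fixed walk shows its pattern. We
replace all of this by one use of the gambler's ruin formula, which bounds
the chance of success by $1/2$ for every fixed walk, followed by Kolmogorov's
zero--one law. The same argument covers $K_{1,3}$, for which \cite{ALLPZ}
gives no separate proof. (The local analysis there also yields a bound on the
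collision time of two random walks. That bound is not part of
Theorem~\ref{main}, and we do not recover it.) In the existence half, an
explicit dodging rule replaces two general statements about subgraphs that
are not paths, which appear without proof as
\cite[Remarks 2.4 and 2.6]{ALLPZ}.

Section~\ref{sec.evasive} constructs the evasive walks, and
Section~\ref{sec.cycle} treats the exceptional graphs. Together they prove
Theorem~\ref{main}.

\section{Evasive walks}\label{sec.evasive}

\begin{thm}\label{exists}
If $G$ is not a path, a cycle or $K_{1,3}$, then $G$ has an evasive walk.
\end{thm}

\begin{proof}
We first \emph{mark} four distinct vertices $a,b,c,v$ so that any two of
$a,b,c$ are joined by a path with no marked vertex in its interior. Being
neither a path nor a cycle, $G$ has a vertex $u$ of degree at least $3$. If
$G$ has five or more vertices, let $a,b,c$ be neighbors of $u$ and take
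$v\notin\{u,a,b,c\}$. Otherwise $G$ is $K_{1,3}$ with at least one edge
added; let $abc$ be a triangle and $v$ the remaining vertex.

Write all finite words in the letters $a,b,c$ one after another. The resulting
sequence contains each word infinitely often. Let $S$ be the walk that goes
from each letter to the next along the paths just described, taking no step
when a letter repeats. Then $S$ never visits $v$.

With positive probability, a random walk $R$ starts at $v$ and returns to $v$
infinitely often. We schedule any such $R$ one excursion at a time. Suppose
$T_R$ is at $v$, and list its visits to marked vertices up to its next return:
$$v=x_0,\ x_1,\ \ldots,\ x_k=v.$$
Choose
$$y_i\in\{a,b,c\}\setminus\{x_{i-1},x_i\}\qquad(1\le i\le k).$$
Keeping $T_R$ at $v$, advance $T_S$ by at least one step to the start of an
occurrence of the word $y_1\cdots y_k$. Then let the tokens take turns:
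$$x_0\to x_1,\quad y_1\to y_2,\quad x_1\to x_2,\quad\ldots,\quad
y_{k-1}\to y_k,\quad x_{k-1}\to x_k.$$
In each turn the resting token is on a marked vertex. The moving token meets
marked vertices only at the two ends of its trip, and by the choice of the
$y_i$ neither end is occupied by the resting token. So there is no collision.
Both tokens have advanced and $T_R$ is back at $v$, so we may repeat forever.
\end{proof}

\section{Collisions on paths, cycles and $K_{1,3}$}\label{sec.cycle}

Two tokens that avoid each other on a cycle stay a bounded distance apart
when the cycle is unwound. We therefore consider tokens $T_X$ and $T_Y$
moving forward along sequences of integers $X$ and $Y$.

\begin{dfn}
Let $d$ be a positive integer. We say that $X$ \emph{follows $Y$ within $d$}
if, for every $N$, some finite schedule starting from $X(1)$ and $Y(1)$ brings
$T_X$ to its $N$th term while keeping the tokens at most $d$ apart throughout.
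\end{dfn}

The next lemma, proved at the end of the section, handles both the cycles
and $K_{1,3}$.

\begin{lem}\label{follow}
Let $X$ start at $0$ and have independent steps, all uniform on $\{-1,1\}$ or
all uniform on $\{-1,0,1\}$. For any fixed integer sequence $Y$ and any $d$,
the probability that $X$ follows $Y$ within $d$ is zero.
\end{lem}

\begin{thm}\label{none}
No walk on a path, a cycle or $K_{1,3}$ is evasive.
\end{thm}

\begin{proof}
Fix a walk $S$, and let $R$ be random.

\emph{Paths.} The tokens cannot change order without colliding. Success thus
requires $R$ to miss one end of the path, which has probability zero.

\emph{Cycles.} Identify the vertices with $\Z/n\Z$. Let $X(i)$ be the sum in
$\Z$ of the first $i-1$ steps of $R$, each counted as $\pm1$, and define $Y$
from $S$ in the same way. Along a collision-free schedule, the difference
$X(i)-Y(j)$ starts at $0$, changes by at most $1$ per move, and avoids the
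residue class of $S(1)-R(1)$ modulo $n$. Hence it never reaches $\pm n$. So
success implies that $X$ follows $Y$ within $n$, which has probability zero by
Lemma~\ref{follow}.

\emph{The star $K_{1,3}$.} While one token is at the center, the other cannot
move. Apart from the first step of a token that starts at the center, a
collision-free schedule therefore consists of jumps leaf--center--leaf, each
made by a single token. Identify the leaves with $\Z/3\Z$. Every jump is a
step of $-1$, $0$ or $1$, and the jumps of $R$ are independent and uniform on
these values. The argument for cycles now applies, with $n=3$, to the
sequences of leaves visited by $R$ and $S$.
\end{proof}

For the lemma we need two textbook facts (see, for example, \cite{D}). The
\emph{gambler's ruin formula} says that, for positive integers $p$ and $q$,
the walk $X$ visits $-p$ before $q$ with probability $q/(p+q)$.
\emph{Kolmogorov's zero--one law} says that an event determined by the steps
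of $X$, and unaffected by changing finitely many of them, has probability $0$
or $1$.

\begin{proof}[Proof of Lemma \ref{follow}]
Let $A_d$ be the event that $X$ follows $Y$ within $d$. It is measurable,
since the condition for each $N$ involves only finitely many steps of $X$.

Fix an integer $m>d$. Negating both $X$ and $Y$ if necessary, we may assume
that the first term of $Y$ outside $(-m,m)$, if there is one, is positive.
Suppose a schedule keeps the tokens at most $d$ apart and brings $T_X$ to
$-m-d$. Then $T_Y$ is at or below $-m$. So $T_Y$ was earlier at or above $m$,
and at that moment $T_X$ was at or above $m-d$. Thus on $A_d$ the walk $X$
does not visit $-m-d$ before $m-d$, and gambler's ruin gives
$$\Pr(A_d)\le 1-\frac{m-d}{2m}=\frac12+\frac{d}{2m}.$$
Letting $m\to\infty$, we get $\Pr(A_d)\le1/2$ for every $d$. The events $A_d$
increase with $d$, so their union $A$ also has probability at most $1/2$.

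Changing finitely many steps of $X$ moves all its terms by a bounded amount,
so the same schedules work with a larger $d$. Hence $A$ is unaffected by such
changes, and the zero--one law gives $\Pr(A)=0$.
\end{proof}

\end{document}
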